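\documentclass[12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal O}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\UU}{\mathbb U}
\newcommand{\En}{\mathscr E}
\newcommand{\Di}{\mathscr I}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Martingale solutions for the 3D SCNS system: a short proof]{A short construction of global martingale weak solutions for the three-dimensional stochastic chemotaxis-Navier-Stokes system with L\'evy noise}
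\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper concerns the stochastic chemotaxis-Navier-Stokes (SCNS) system with L\'evy forcing in a bounded, not necessarily convex, domain of $\R^3$. We give a short proof of the theorem of Zhang and Liu that this system has a global martingale weak solution obeying an entropy-energy inequality. A small time delay reduces the approximate problem to two scalar parabolic equations and a linear ordinary differential equation, which are solved in turn for all times. The limit is taken on an extension of the space that carries the noise, and is identified along deterministic sequences of sample paths. No local existence theory for the coupled system, blow-up criterion or Skorokhod representation is needed. The noise coefficients need only be continuous and of linear growth in $L^2$.
\end{abstract}

\maketitle

\section{Introduction}

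\subsection{Formulation of the problem}
Aerobic bacteria in a drop of water swim towards oxygen and consume it. The water carries both bacteria and oxygen, and is itself driven by the weight of the bacteria. Tuval et al.\ \cite{Tuval} described this by the chemotaxis-Navier-Stokes (CNS) system. With a random force acting on the fluid, and with the diffusion coefficients set equal to one as in \cite{ZL}, the model reads
\begin{equation}\label{SCNS}
\left\{
\begin{aligned}
&\partial_t n+u\cdot\nabla n=\Delta n-\dv(n\chi(c)\nabla c),\\
&\partial_t c+u\cdot\nabla c=\Delta c-nf(c),\\
&\mathrm du+\big((u\cdot\nabla)u+\nabla P\big)\dd t=\big(\Delta u+n\nabla\Phi+h(t,u)\big)\dd t+g(t,u)\dd W\\
&\qquad+\int_{Z_0}K(u(t-),z)\,\widetilde\pi(\mathrm dt,\mathrm dz)+\int_{Z\setminus Z_0}G(u(t-),z)\,\pi(\mathrm dt,\mathrm dz),\\
&\dv u=0
\end{aligned}\right.
\end{equation}
in $(0,\infty)\times\OO$, together with
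\begin{equation}\label{IBC}
\partial_\nu n=\partial_\nu c=0,\quad u=0\quad\text{on }\partial\OO,\qquad (n,c,u)|_{t=0}=(n_0,c_0,u_0).
\end{equation}
The domain $\OO\subset\R^3$ is bounded and smooth. The functions $n,c,u,P$ are the bacterial density, the oxygen concentration, the velocity and the pressure. The process $W$ is a cylindrical Wiener process on a separable Hilbert space $U$. The Poisson random measure $\pi$ is independent of $W$ and has intensity $\mathrm dt\otimes\mu$, where $\mu$ is a $\sigma$-finite measure on a Polish space $Z$. We write $\widetilde\pi=\pi-\mathrm dt\otimes\mu$, and $Z_0$ is a Borel set with $\mu(Z\setminus Z_0)<\infty$.

\subsection{History}
We recall only the work closest to ours.

\textsc{The deterministic system.} The entropy used below goes back to Duan, Lorz and Markowich \cite{DLM}. Winkler developed it in bounded convex domains \cite{W12} and obtained global weak solutions of the full three-dimensional CNS system \cite{W16}. Jiang, Wu and Zheng \cite{JWZ} removed convexity from the entropy estimate with a boundary inequality of Mizoguchi and Souplet \cite{MS}. For consumption rates $n^sc$, Barbosa, Guill\'en-Gonz\'alez and Planas \cite{BGP} construct weak solutions by a coupled implicit time scheme, each step of which is solved by the Leray-Schauder theorem.

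\textsc{The stochastic system.} Two-dimensional problems with Gaussian noise were solved by Zhai and Zhang \cite{ZZ} and by Hausenblas, Moghomye and Razafimandimby \cite{HMR1}. The three-dimensional theorem proved here is due to Zhang and Liu \cite{ZL}. Later work in dimension three treats a tamed system in $\R^3$ \cite{XZL} and the time discretization of a truncated system with transport noise in a convex domain \cite{HMR2}. We know of no other proof of the theorem of \cite{ZL}.

The \emph{contribution} of this paper is a much shorter proof of that theorem, under weaker hypotheses on the noise. It uses no result of \cite{ZL} and no existence theorem or estimate for chemotaxis systems.

\subsection{Main result}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\OO)$, and $Q_T=(0,T)\times\OO$. Let $H=L^2_\sigma(\OO)$ be the range of the Helmholtz projection, let $V=W^{1,2}_{0,\sigma}(\OO)$, and let $\mathrm A$ be the Stokes operator. The subscript $loc$ refers to bounded subintervals of $[0,\infty)$. The notion of solution is that of \cite{ZL}.

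\begin{definition}\label{def}
A \emph{global martingale weak solution} of \eqref{SCNS}--\eqref{IBC} consists of a filtered probability space $(\widehat\Omega,\widehat{\mathcal F},\widehat{\mathfrak F},\widehat\PP)$, noises $W,\pi$ as above relative to $\widehat{\mathfrak F}$, and progressively measurable processes $n,c,u$ with the following properties.
\begin{itemize}[leftmargin=0.9cm]
\item For all $T>0$ we have $n,c\in L^2(\widehat\Omega;L^1(0,T;W^{1,1}))$ and $u\in L^2(\widehat\Omega;L^1(0,T;W^{1,1}_{0,\sigma}))$.
\item Almost surely, $n$ is continuous in $(W^{\frac{13}{11},11})^*$, $c$ is continuous in $(W^{2,\frac52})^*$, and $u$ is c\`adl\`ag in $(W^{1,5}_{0,\sigma})^*$.
\item Almost surely, $u\otimes u$, $nf(c)$, $n\chi(c)\nabla c$, $nu$ and $cu$ are integrable on every $Q_T$.
\item For all $\varphi\in C_c^\infty([0,\infty)\times\OO)$ and all solenoidal $\psi\in C_c^\infty([0,\infty)\times\OO;\R^3)$, almost surely
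\begin{align}
-(n_0,\varphi(0))&=\int_0^\infty\big[(n,\varphi_t)+(nu+n\chi(c)\nabla c-\nabla n,\nabla\varphi)\big]\dd t,\label{wn}\\
-(c_0,\varphi(0))&=\int_0^\infty\big[(c,\varphi_t)+(cu-\nabla c,\nabla\varphi)-(nf(c),\varphi)\big]\dd t,\label{wc}\\
-(u_0,\psi(0))&=\int_0^\infty\big[(u,\psi_t)+(u\otimes u-\nabla u,\nabla\psi)+(n\nabla\Phi+h(t,u),\psi)\big]\dd t\label{wu}\\
&\quad+\int_0^\infty(\psi,g(t,u)\dd W)+\int_0^\infty\!\!\int_{Z_0}(K(u(t-),z),\psi)\,\widetilde\pi(\mathrm dt,\mathrm dz)\notag\\
&\quad+\int_0^\infty\!\!\int_{Z\setminus Z_0}(G(u(t-),z),\psi)\,\pi(\mathrm dt,\mathrm dz).\notag
\end{align}
\end{itemize}
\end{definition}

Put $\theta=f/\chi$. Let $\Gamma(u,z)$ equal $K(u,z)$ for $z\in Z_0$ and $G(u,z)$ otherwise. Our assumptions are as follows.
\begin{itemize}[leftmargin=1.2cm]
\item[$(\mathbf A_1)$] $0\le n_0\in L\log L(\OO)$, $\ 0\le c_0\in L^\infty(\OO)$, $\ \sqrt{c_0}\in W^{1,2}(\OO)$ and $u_0\in H$.
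\item[$(\mathbf A_2)$] $\Phi\in W^{1,\infty}(\OO)$ and $\chi,f\in C^2([0,\infty))$, with $\chi>0$, $f(0)=0$ and $f>0$ on $(0,\infty)$. Moreover $\theta'>0$, $\theta''\le0$ and $(f\chi)'\ge0$ on $[0,\infty)$.
\item[$(\mathbf A_3)$] The maps $h:[0,\infty)\times H\to H$ and $g:[0,\infty)\times H\to\mathcal L_2(U;H)$ are Borel and continuous in $u$, and $\|h(t,u)\|+\|g(t,u)\|_{\mathcal L_2}\le C(1+\|u\|)$.
\item[$(\mathbf A_4)$] The map $\Gamma:H\times Z\to H$ is Borel, $u\mapsto\Gamma(u,\cdot)$ is continuous from $H$ to $L^2(\mu;H)$, and $\|\Gamma(u,\cdot)\|_{L^p(\mu;H)}\le C_p(1+\|u\|)$ for all $2\le p<\infty$.
\end{itemize}

Set $m=\|n_0\|_{L^1}$ and $\bar c=\max\{1,\|c_0\|_{L^\infty}\}$. Since $\theta$ is concave and $\theta(0)=0$,
\begin{equation}\label{theta}
0<\theta'(\bar c)\le\theta'(s)\le\theta(s)/s\le\theta'(0)\qquad(0<s\le\bar c).
\end{equation}
Hence $\Psi(s)=\int_1^s\theta(r)^{-1/2}\dd r$ is a Lipschitz function of $\sqrt s$ on $[0,\bar c]$, and $\Psi(c_0)\in W^{1,2}$. For positive constants $c^\dag,d_1,d_2$ define
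\begin{align*}
\En[n,c,u]&=\int_\OO\Big(n\ln n+\frac12|\nabla\Psi(c)|^2+c^\dag|u|^2\Big)\dd x,\\
\Di[n,c,u]&=\int_\OO\Big(\frac12\frac{|\nabla n|^2}{n}+d_1\frac{|\nabla c|^4}{c^3}+d_2\frac{|\Delta c|^2}{c}+\frac{c^\dag}2|\nabla u|^2\Big)\dd x,
\end{align*}
where $0/0=0$ and $a/0=\infty$ for $a>0$. Finally let $E_0=\int_\OO(n_0\ln n_0+|\nabla\Psi(c_0)|^2+|u_0|^2)\dd x$.

\begin{theorem}\label{thm}
Assume $(\mathbf A_1)$--$(\mathbf A_4)$. Then \eqref{SCNS}--\eqref{IBC} has a global martingale weak solution. Moreover, there are positive constants $c^\dag,d_1,d_2,C$ and a real martingale $\mathcal M_E$ such that, for each $T>0$, almost surely
\begin{equation}\label{EI}
\begin{split}
&-\int_0^T\phi'\,\En[n,c,u]\dd t+\int_0^T\phi\,\Di[n,c,u]\dd t\\
&\qquad\le\phi(0)\En[n_0,c_0,u_0]+C\int_0^T\phi\,(1+\|u\|^2)\dd t+\int_0^T\phi\dd\mathcal M_E
\end{split}
\end{equation}
for all $0\le\phi\in C^1([0,T])$ with $\phi(T)=0$. The martingale satisfies
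\begin{equation}\label{ME}
\widehat\E\sup_{t\le T}|\mathcal M_E(t)|^p\le C_{p,T}\,(1+|E_0|^p),\qquad1\le p<\infty.
\end{equation}
\end{theorem}

\begin{remark}
In \cite{ZL} the coefficients $h,g,K,G$ satisfy Lipschitz and growth conditions in $\mathscr D(\mathrm A^\alpha)$ for all $\alpha\in\{0,\frac12\}\cup(\frac34,1)$. The case $\alpha=0$ alone implies $(\mathbf A_3)$--$(\mathbf A_4)$, so Theorem \ref{thm} contains \cite[Theorem 1.2]{ZL}. We also obtain \eqref{wn}--\eqref{wc} for test functions that do not vanish on $\partial\OO$.
\end{remark}

\begin{remark}
The constants $c^\dag,d_1,d_2$ depend only on $\OO,\bar c,f,\chi$. The constants $C$ and $C_{p,T}$ depend also on $\Phi$, $m$, $\mu(Z\setminus Z_0)$ and the growth constants of the noise. The dependence on the domain, the mass, the noise and $T$ is not listed in the statement in \cite{ZL}, but is present in the proof there as well.
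\end{remark}

\subsection{Outline of the proof and main ideas}
The proof in \cite{ZL} has three long parts. A system with cut-offs is solved by contraction in $C(\overline\OO)\times W^{1,q}\times\mathscr D(\mathrm A^\alpha)$, and local solutions are glued by a uniqueness argument. The entropy estimate and a regularity bootstrap then exclude blow-up. Finally, Aldous' criterion and the Jakubowski-Skorokhod theorem move the problem to a new probability space, where the approximate equations are derived again. We keep the entropy estimate, the moment bounds and Aubin-Lions compactness. Two devices replace the rest.

The first is to \emph{smooth, then delay}. We project the velocity on $j$ Stokes modes and apply the same heat operator $e^{\Delta/j}$ in the chemotactic drift and in the consumption term. By symmetry, the two cross terms in the entropy balance still cancel. We then delay the couplings and the noise coefficients by a time $\tau_j$, so that the equations can be solved one at a time, globally. The delay leaves an error in the cancellation. Because of the smoothing, this error is controlled by the mass and the kinetic energy alone, and it is negligible if $\tau_j$ is chosen small after $j$.

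The second is to \emph{keep the noise and move the sample point}. The limit lives on the product of the original probability space with a Polish path space, in which the energy bound is one of the coordinates. Almost every limit path, together with any given stochastic integral, is the limit of approximate paths taken at suitable points $\omega_j$. Along such a sequence the energy is bounded, so the nonlinear terms and the inequality \eqref{EI} are handled by deterministic arguments. In particular, we do not need an almost sure representation with the same noise for all $j$. Such a representation is invoked in \cite[Section 4]{ZL}, but does not exist in general \cite{OS}.

The ingredients have precedents, and we claim only their combination. Symmetric mollification was used for the CNS system in the whole space \cite{LL,CKL}, and for a related model in bounded domains \cite{BLT}. Delay is the classical device of Tonelli and Carath\'eodory, and appears for the Navier-Stokes equations in \cite{CKN}. Lemma \ref{lem-coer} condenses computations of \cite{W12,W16,JWZ}; its formulation in $W^{2,2}$ follows \cite{CG,BGP}, where $\theta$ is linear. The product extension is the stable convergence method of Jacod and M\'emin \cite{JM}. Regularizing stochastic integrands in time is standard, see e.g.\ \cite{Ben}.

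\subsection{Organization of the paper}
Section \ref{sec2} constructs the approximate solutions. Section \ref{sec3} proves the entropy-energy inequality and the moment bounds. Section \ref{sec4} passes to the limit. Constants denoted by $C$ are deterministic and independent of $j$.

\section{Global existence of approximate solutions}\label{sec2}

\subsection{Preliminaries}
We collect the standard facts that will be used.

\textsc{The Neumann Laplacian.} Let $W^{2,2}_\nu=\{w\in W^{2,2}(\OO):\partial_\nu w=0\}$. For $w\in W^{2,2}_\nu$, the difference $\|D^2w\|^2-\|\Delta w\|^2$ is the boundary integral of the second fundamental form evaluated at $\nabla w$ \cite[Theorem 3.1.1.1]{Gri}. The trace inequality \cite[Theorem 1.5.1.10]{Gri} therefore gives, for every $\delta>0$,
\begin{equation}\label{gris}
\|D^2w\|^2-\|\Delta w\|^2\le\delta\|D^2w\|^2+C_\delta\|\nabla w\|^2 .
\end{equation}
On $W^{2,2}_\nu$ we also have the elliptic and interpolation inequalities
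\begin{equation}\label{GN}
\begin{gathered}
\|w\|_{W^{2,2}}\le C(\|\Delta w\|+\|w\|),\qquad\|\nabla w\|^2\le\|w\|\|\Delta w\|,\\
\|\nabla w\|_{L^4}^2\le C\|w\|_{L^\infty}\|w\|_{W^{2,2}}.
\end{gathered}
\end{equation}
Let $J_j=e^{\Delta/j}$ be the Neumann heat operator. It is symmetric, preserves positivity, constants and integrals, and commutes with $\Delta$ on $W^{2,2}_\nu$. It is a contraction on each $L^p$ and on $W^{1,2}$, and it tends strongly to the identity on $L^1$ and on $W^{1,2}$. For fixed $j$ it maps $L^1$ boundedly into $C^4(\overline\OO)$, with $\partial_\nu J_jw=\partial_\nu\Delta J_jw=0$.

\textsc{The noise.} The pair $(W,\pi)$ can be built from countably many independent uniform variables. We may therefore realize it on $\Omega=[0,1]$ with Lebesgue measure $\PP$. Let $(\mathcal F_t)$ be the usual augmentation of its filtration. The Hilbert space $\UU=U\times L^2(\mu)$ is separable. For a predictable process $\xi=(\xi^1,\xi^2)$ with paths in $L^2_{loc}([0,\infty);\UU)$ put
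\[
I_t(\xi)=\int_0^t(\xi^1,\mathrm dW)_U+\int_0^t\!\!\int_Z\xi^2(s,z)\,\widetilde\pi(\mathrm ds,\mathrm dz).
\]
This is a locally square integrable martingale with predictable bracket $\int_0^t\|\xi\|_\UU^2\dd s$. Stopping when the bracket reaches $\delta^3$ and applying Chebyshev's inequality gives
\begin{equation}\label{leng}
\PP\big(|I_T(\xi)|>\delta\big)\le\delta+\PP\big(\|\xi\|^2_{L^2(0,T;\UU)}\ge\delta^3\big).
\end{equation}
The Burkholder inequality and its Poisson analogue (the Bichteler-Jacod or Kunita inequality, see \cite{MR}) give, for $p\ge2$ and $t\le T$,
\begin{equation}\label{kunita}
\E\sup_{s\le t}|I_s(\xi)|^p\le C_{p,T}\,\E\int_0^t\big(\|\xi\|_\UU^p+\|\xi^2\|_{L^p(\mu)}^p\big)\dd s.
\end{equation}
Both inequalities hold on any stochastic basis carrying $(W,\pi)$.

\subsection{The delayed SCNS system}
We compensate the large jumps by setting $\widetilde h(t,v)=h(t,v)+\int_{Z\setminus Z_0}G(v,z)\mu(\mathrm dz)$. Since $\mu(Z\setminus Z_0)<\infty$, the map $\widetilde h$ has the properties of $h$ in $(\mathbf A_3)$. Define
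\begin{align*}
\langle F(t,n,u,v),\psi\rangle&=((v\cdot\nabla)\psi,u)-(\nabla u,\nabla\psi)+(n\nabla\Phi+\widetilde h(t,v),\psi),\\
\mathcal N_t(v)&=\int_0^tg(s,v(s))\dd W+\int_0^t\!\!\int_Z\Gamma(v(s),z)\,\widetilde\pi(\mathrm ds,\mathrm dz).
\end{align*}
Let $(e_i)$ be an orthonormal basis of $H$ consisting of eigenfunctions of $\mathrm A$. These are smooth on $\overline\OO$ and their span is dense in $V$. Let $P_j$ be the orthogonal projection onto $H_j=\operatorname{span}\{e_1,\dots,e_j\}$, and put $\Lambda(s)=\int_0^s\chi(r)\dd r$.

Given a delay $\tau_j>0$, we seek $(n_j,c_j,u_j)$, with $u_j$ taking values in $H_j$, such that
\begin{subequations}\label{app}
\begin{align}
&\partial_tc_j+v_j\cdot\nabla c_j=\Delta c_j-a_jf(c_j),\qquad\partial_\nu c_j=0,\label{appc}\\
&\langle\partial_tn_j,\varphi\rangle=(n_jb_j-\nabla n_j,\nabla\varphi)\qquad(\varphi\in W^{1,2}),\label{appn}\\
&(u_j(t),\psi)=(u_0,\psi)+\int_0^t\langle F(s,n_j,u_j,v_j),\psi\rangle\dd s+(\mathcal N_t(v_j),\psi)\qquad(\psi\in H_j).\label{appu}
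\end{align}
\end{subequations}
The coefficients are
\begin{equation}\label{coef}
v_j(t)=u_j\big((t-\tau_j)-\big),\qquad a_j(t)=J_jn_j(t-\tau_j),\qquad b_j=v_j+\nabla J_j\Lambda(c_j).
\end{equation}
We prescribe $c_j(0)=\max\{c_0,1/j\}$, $n_j(t)=J_jn_0$ for $t\le0$, and $u_j(t)=0$ for $t<0$. Note that $u_j(0)=P_ju_0$. The delay will be fixed in Lemma \ref{lem-energy}.

\subsection{Solving the equations in turn}
In the next lemma $f$ is extended from $[0,\bar c]$ to $\R$ by the constants $f(0)=0$ and $f(\bar c)$.

\begin{lemma}\label{lem-scalar}
Let $\tau>0$.
\begin{enumerate}[(a),leftmargin=0.9cm]
\item Let $v\in L^\infty(0,\tau;H_j)$ and $0\le a\in C(\overline{Q_\tau})$. Let $c(0)\in W^{1,2}$ satisfy $0<\delta\le c(0)\le\bar c$. Then \eqref{appc}, with coefficients $v,a$, has a unique solution
\[
c\in L^2(0,\tau;W^{2,2}_\nu)\cap W^{1,2}(0,\tau;L^2)\subset C([0,\tau];W^{1,2}).
\]
It satisfies $\delta e^{-\lambda t}\le c\le\bar c$, where $\lambda=\|a\|_{L^\infty}\operatorname{Lip}f$.
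\item Let $b\in L^\infty(0,\tau;C(\overline\OO)^3)$ and $0\le n(0)\in L^2$. Then \eqref{appn}, with drift $b$, has a unique solution
\[
n\in L^2(0,\tau;W^{1,2})\cap W^{1,2}(0,\tau;(W^{1,2})^*)\subset C([0,\tau];L^2).
\]
It is nonnegative and has constant mass.
\end{enumerate}
Both solutions depend continuously, in $C([0,\tau];L^2)$, on the initial value in $L^2$ and the coefficients in $L^2(0,\tau;C(\overline\OO))$.
\end{lemma}

\begin{proof}
(a) By eigenfunction expansion, the Neumann heat equation with initial value in $W^{1,2}$ and source in $L^2(Q_\tau)$ is well posed in the stated class. The map $c\mapsto v\cdot\nabla c+af(c)$ is globally Lipschitz from $W^{1,2}$ to $L^2$, uniformly in time. Picard iteration therefore gives existence and uniqueness on $[0,\tau]$. Since $0\le af(c)\le\lambda c^+$, testing with $(c-\bar c)^+$ and $(\delta e^{-\lambda t}-c)^+$ gives the bounds.

(b) The equation is linear with bounded coefficients, so Lions' theorem \cite[Theorem 10.9]{Bre} gives a unique solution in the stated class. Testing with $1$ shows that mass is conserved. Testing with $n^-$ gives $\frac{\mathrm d}{\mathrm dt}\|n^-\|^2\le\|b\|_{L^\infty}^2\|n^-\|^2$, so $n\ge0$.

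For two sets of data, testing the difference of the equations with the difference of the solutions gives
\begin{align*}
\tfrac{\mathrm d}{\mathrm dt}\|c-\tilde c\|^2&\le C(1+\|a\|_{L^\infty})\|c-\tilde c\|^2+C\|v-\tilde v\|^2+C\|a-\tilde a\|^2,\\
\tfrac{\mathrm d}{\mathrm dt}\|n-\tilde n\|^2&\le\|b\|_{L^\infty}^2\|n-\tilde n\|^2+\|b-\tilde b\|_{L^\infty}^2\|\tilde n\|^2.
\end{align*}
In the first line we used $(v-\tilde v)\cdot\nabla\tilde c=\dv(\tilde c(v-\tilde v))$. Gronwall's lemma yields continuous dependence.
\end{proof}

\begin{lemma}\label{lem-exist}
For every $j$ and every $\tau_j>0$, the system \eqref{app}--\eqref{coef} has an adapted solution on $[0,\infty)$. The process $u_j$ is c\`adl\`ag. On bounded time intervals, the paths of $c_j$ and $n_j$ lie in the classes of Lemma \ref{lem-scalar} and satisfy
\[
0<\operatorname{ess\,inf}c_j\le c_j\le\bar c,\qquad n_j\ge0,\qquad\|n_j(t)\|_{L^1}=m.
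\]
\end{lemma}

\begin{proof}
Suppose that the solution is known up to time $k\tau_j$. On $[k\tau_j,(k+1)\tau_j]$ the functions $v_j$ and $a_j$ are then known and $\mathcal F_{k\tau_j}$-measurable. Lemma \ref{lem-scalar}(a) gives $c_j$, hence $b_j$, and Lemma \ref{lem-scalar}(b) then gives $n_j$. By continuous dependence, these are also $\mathcal F_{k\tau_j}$-measurable.

The process $v_j$ is predictable and locally bounded, so $\mathcal N(v_j)$ is a known adapted c\`adl\`ag process. Since $F$ is affine in $u$, equation \eqref{appu} is a linear ordinary differential equation for $u_j-P_j\mathcal N(v_j)$ in $H_j$. Its coefficients are progressively measurable and pathwise bounded. It therefore has an adapted solution on the whole interval. Induction on $k$ completes the proof.
\end{proof}

\section{Uniform estimates for approximate solutions}\label{sec3}

\subsection{The entropy-energy inequality}
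We first bound the dissipation of the oxygen equation from below.

\begin{lemma}\label{lem-coer}
There are $d,C>0$, depending only on $\OO,\theta,\bar c$, with the following property. If $c\in W^{2,2}_\nu$ and $0<\min c\le c\le\bar c$, then $w=\Psi(c)$ satisfies
\[
\Big(\Delta w,\frac{\Delta c}{\sqrt{\theta(c)}}\Big)\ge d\int_\OO\Big(2\frac{|\nabla c|^4}{c^3}+\frac{|\Delta c|^2}{c}\Big)\dd x-C.
\]
\end{lemma}

\begin{proof}
By the chain rule and \eqref{GN}, $w\in W^{2,2}_\nu$. Put
\[
\beta=\frac{\theta'(c)}{2\sqrt{\theta(c)}},\qquad S=\beta\,\nabla w\otimes\nabla w,\qquad q=\beta|\nabla w|^2=\tr S=|S|.
\]
Then $\Delta c/\sqrt{\theta(c)}=\Delta w+q$ and $\nabla\beta=(\frac12\theta''(c)-\beta^2)\nabla w$. Since $\nabla w\in W^{1,2}\subset L^6$, the field $q\nabla w$ lies in $W^{1,1}$. Its normal trace is zero, so its divergence has integral zero. That is,
\begin{equation}\label{ibp}
(q,\Delta w)+2(S,D^2w)=\|q\|^2+\rho,\qquad\rho:=-\frac12\int_\OO\theta''(c)|\nabla w|^4\dd x\ge0.
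\end{equation}
Let $\Sigma=D^2w-S$. By \eqref{ibp},
\[
\mathcal D:=\|D^2w\|^2+(q,\Delta w)=\|\Sigma\|^2+\rho.
\]
Substituting $D^2w=\Sigma+S$ in \eqref{ibp}, and using $|\tr\Sigma|\le2|\Sigma|$, we get
\[
2\|q\|^2=\rho-(q,\tr\Sigma)-2(S,\Sigma)\le\rho+4\|q\|\|\Sigma\|\le\rho+\|q\|^2+4\|\Sigma\|^2.
\]
Hence $\|q\|^2\le4\mathcal D$ and $\|D^2w\|^2\le(\|\Sigma\|+\|q\|)^2\le9\mathcal D$. By \eqref{theta}, $\beta$ is bounded below by a positive constant, so $\|\nabla w\|^2\le C\|q\|\le C\sqrt{\mathcal D}$. Now \eqref{gris} with $\delta=1/36$ gives
\[
(\Delta w,\Delta w+q)=\mathcal D-\big(\|D^2w\|^2-\|\Delta w\|^2\big)\ge\tfrac34\mathcal D-C\sqrt{\mathcal D}\ge\tfrac12\mathcal D-C.
\]
Finally, \eqref{theta} gives $|\nabla c|^4/c^3\le Cq^2$ and $|\Delta c|^2/c\le C(\Delta w+q)^2$. The integrals of both are thus at most $C\mathcal D$.
\end{proof}

We take $d_1=d_2=d$, and write
\[
\En_j=\En[n_j,c_j,u_j],\qquad\Di_j=\Di[n_j,c_j,u_j],\qquad y_j(t)=\sup_{s\le t}\|u_j(s)\|^2.
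\]
The martingale in the energy balance will be $\mathcal M_j=I\big(\eta_E(\cdot,u_j(\cdot-),v_j)\big)$, where
\[
\eta_E(t,u,v)=c^\dag\Big(2g(t,v)^*u,\ \ 2(u,\Gamma(v,\cdot))+\|\Gamma(v,\cdot)\|^2\Big)\in\UU.
\]
By $(\mathbf A_3)$--$(\mathbf A_4)$, for $p\ge2$,
\begin{equation}\label{etaE}
\|\eta_E(t,u,v)\|_\UU+\|\eta^2_E(t,u,v)\|_{L^p(\mu)}\le C_p(1+\|u\|^2+\|v\|^2),
\end{equation}
where $\eta_E^2$ is the second component. The map $v\mapsto\Gamma(v,\cdot)$ is continuous into $L^2(\mu;H)$ and locally bounded in $L^6(\mu;H)$, hence continuous into $L^4(\mu;H)$. Therefore $\eta_E$ is continuous in $(u,v)$.

\begin{lemma}\label{lem-energy}
There are $c^\dag\ge1$, $C>0$ and deterministic delays $\tau_j\in(0,1/j]$ such that, almost surely, as measures on $(0,\infty)$,
\begin{equation}\label{EIj}
\mathrm d\Big(\En_j+c^\dag\!\int_{t-\tau_j}^t\!\|\nabla u_j\|^2\dd s\Big)+\Di_j\dd t\le\Big(C(1+\|u_j\|^2+\|v_j\|^2)+\frac{1+y_j}{j}\Big)\dd t+\mathrm d\mathcal M_j.
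\end{equation}
Moreover $\En_j(0)\le\En[n_0,c_0,u_0]$.
\end{lemma}

\begin{proof}
We omit the index $j$ from the solution, the coefficients and the delay. Put $\zeta=\Delta J_j\Lambda(c)$.

\textsc{Step 1 (The $n$-equation).} Test \eqref{appn} with $\ln(n+\delta)$ and integrate in time. Let $\delta\downarrow0$, using monotone convergence for the dissipation and dominated convergence for the other terms. Since $\nabla n=0$ a.e.\ on $\{n=0\}$ and $(v,\nabla n)=0$, we obtain
\begin{equation}\label{en}
\frac{\mathrm d}{\mathrm dt}\int_\OO n\ln n\dd x+\int_\OO\frac{|\nabla n|^2}{n}\dd x=(b,\nabla n)=-(n(t),\zeta(t)).
\end{equation}

\textsc{Step 2 (The $c$-equation).} On $Q_T$ the function $c$ is bounded away from zero, and $\nabla c\in L^4(Q_T)$ by \eqref{GN}. So $w=\Psi(c)$ belongs to $L^2(0,T;W^{2,2}_\nu)\cap W^{1,2}(0,T;L^2)$. It solves
\[
\partial_tw+v\cdot\nabla w=\frac{\Delta c}{\sqrt{\theta(c)}}-a\sqrt{(f\chi)(c)}.
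\]
We test this equation with $-\Delta w$. For the transport term, integrate by parts and use $|\nabla w|^4\le C|\nabla c|^4/c^3$ to get
\[
(v\cdot\nabla w,\Delta w)=-(\nabla v,\nabla w\otimes\nabla w)\le d\int_\OO\frac{|\nabla c|^4}{c^3}\dd x+c^\dag\|\nabla v\|^2.
\]
This fixes $c^\dag\ge1$. For the consumption term, note that $a\ge0$, that $f\chi$ is nondecreasing, and that $\sqrt{(f\chi)(c)}\,\nabla w=\nabla\Lambda(c)$. Hence, by the symmetry of $J_j$,
\[
\big(a\sqrt{(f\chi)(c)},\Delta w\big)\le-(\nabla a,\nabla\Lambda(c))=(n(t-\tau),\zeta(t)).
\]
Together with Lemma \ref{lem-coer}, these estimates give
\begin{equation}\label{ec}
\frac12\frac{\mathrm d}{\mathrm dt}\|\nabla w\|^2+d\int_\OO\Big(\frac{|\nabla c|^4}{c^3}+\frac{|\Delta c|^2}{c}\Big)\dd x\le C+c^\dag\|\nabla v\|^2+(n(t-\tau),\zeta(t)).
\end{equation}

\textsc{Step 3 (Choice of the delay).} Fix $t$ and use $\zeta(t)$ as a time-independent test function in \eqref{appn}. As $\partial_\nu\zeta(t)=0$,
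\[
(n(t)-n(t-\tau),\zeta(t))=\int_{(t-\tau)^+}^t\big(n(s),\Delta\zeta(t)+b(s)\cdot\nabla\zeta(t)\big)\dd s.
\]
Since $0\le c\le\bar c$, the function $J_j\Lambda(c)$ is bounded in $C^4(\overline\OO)$ by a deterministic constant that depends on $j$ but not on $\tau$ or $t$. Also $\|n(s)\|_{L^1}=m$, and all norms on $H_j$ are equivalent. So there is a deterministic $L_j\ge1$, independent of $\tau$ and $t$, with
\begin{equation}\label{err}
|(n(t)-n(t-\tau),\zeta(t))|\le L_j\tau\,(1+y(t)).
\end{equation}
We choose $\tau_j=1/(jL_j)$.

\textsc{Step 4 (The $u$-equation).} Apply the finite-dimensional It\^o formula to $\|u\|^2$. We have $((v\cdot\nabla)u,u)=0$. Since $P_j$ is a contraction, the increment of the quadratic variation of $u$ is at most $\|g(t,v)\|_{\mathcal L_2}^2\dd t+\int_Z\|\Gamma(v,z)\|^2\pi(\mathrm dt,\mathrm dz)$. Writing $\pi=\widetilde\pi+\mathrm dt\otimes\mu$ and using the growth conditions, we obtain
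\begin{equation}\label{eu}
c^\dag\dd\|u\|^2+2c^\dag\|\nabla u\|^2\dd t\le\big(2c^\dag(n\nabla\Phi,u)+C(1+\|u\|^2+\|v\|^2)\big)\dd t+\mathrm d\mathcal M_j.
\end{equation}
Sobolev's inequality for $\sqrt n$ gives
\begin{equation}\label{n3}
\|n\|_{L^3}\le C\Big(m+\int_\OO\frac{|\nabla n|^2}{n}\dd x\Big).
\end{equation}
Since $\|n\|_{L^{6/5}}\le m^{3/4}\|n\|_{L^3}^{1/4}$ and $\|u\|_{L^6}\le C\|\nabla u\|$, Young's inequality yields
\[
2c^\dag(n\nabla\Phi,u)\le\frac{c^\dag}2\|\nabla u\|^2+\frac12\int_\OO\frac{|\nabla n|^2}{n}\dd x+C.
\]
Now add \eqref{en}, \eqref{ec} and \eqref{eu}. Using the last estimate, \eqref{err}, and the identity $\frac{\mathrm d}{\mathrm dt}\int_{t-\tau}^t\|\nabla u\|^2\dd s=\|\nabla u\|^2-\|\nabla v\|^2$, we arrive at \eqref{EIj}.

The bound on $\En_j(0)$ follows from Jensen's inequality for $J_j$, from $|\nabla\Psi(c_j(0))|\le|\nabla\Psi(c_0)|$, and from $\|P_ju_0\|\le\|u_0\|$.
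\end{proof}

\subsection{Moment bounds}
From now on $\tau_j$ is as in Lemma \ref{lem-energy}. All later estimates are expressed through
\[
B_j(t)=y_j(t)+\int_0^t\Di_j\dd s.
\]

\begin{lemma}\label{lem-mom}
For all $T>0$ and $1\le p<\infty$ we have $\sup_j\E B_j(T)^p\le C_{p,T}(1+|E_0|^p)$.
\end{lemma}

\begin{proof}
By Jensen's inequality we may assume $p\ge2$. Integrate \eqref{EIj} and use $s\ln s\ge-1$. For $t\le T$ this gives
\[
B_j(t)\le C_T(1+|E_0|)+C\int_0^ty_j\dd s+2\sup_{s\le t}|\mathcal M_j(s)|.
\]
Let $\sigma=\inf\{t\ge0:y_j(t)>R\}$. By \eqref{kunita} and \eqref{etaE},
\[
\E B_j(t\wedge\sigma)^p\le C_{p,T}(1+|E_0|^p)+C_{p,T}\,\E\int_0^{t\wedge\sigma}y_j^p\dd s.
\]
The last expectation is finite and at most $\int_0^t\E B_j(s\wedge\sigma)^p\dd s$. Apply Gronwall's lemma and let $R\to\infty$.
\end{proof}

\section{Identification of the limit}\label{sec4}

We work with the Polish space and the random elements
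\[
\mathcal X=L^1_{loc}([0,\infty);L^1(\OO))^2\times L^4_{loc}([0,\infty);H)\times\R^{\mathbb N},\qquad X_j=\big(n_j,c_j,u_j,(B_j(k))_{k\in\mathbb N}\big).
\]
Let $\Omega_0$ be an event of probability one on which the pathwise conclusions of Lemmas \ref{lem-exist} and \ref{lem-energy} hold for all $j$.

\subsection{Pathwise regularity and convergence}
The two lemmas of this subsection are deterministic.

\begin{lemma}\label{lem-reg}
If $\omega\in\Omega_0$ and $B_j(T)(\omega)\le R$, then the following are bounded by a constant $C_{R,T}$:
\begin{enumerate}[(a),leftmargin=0.9cm]
\item $n_j$ in $L^{5/3}(Q_T)\cap L^{5/4}(0,T;W^{1,5/4})$;
\item $c_j$, $\Psi(c_j)$ and $\Lambda(c_j)$ in $L^\infty(Q_T)\cap L^2(0,T;W^{2,2}_\nu)$;
\item $u_j$, $v_j$ and $b_j$ in $L^{10/3}(Q_T)$;
\item $\partial_tn_j$ and $\partial_tc_j$ in $L^{10/9}(0,T;(W^{1,10})^*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), combine $\int_\OO n_j^{5/3}\dd x\le m^{2/3}\|n_j\|_{L^3}$ with \eqref{n3}. Then apply H\"older's inequality to $\nabla n_j=\sqrt{n_j}\cdot\nabla n_j/\sqrt{n_j}$, with $\frac3{10}+\frac12=\frac45$.

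For (b), the three functions are uniformly bounded. By \eqref{theta}, the squares of their Laplacians are at most $C(|\Delta c_j|^2/c_j+|\nabla c_j|^4/c_j^3)$. Now use \eqref{GN}.

For (c), the inequality $\|u\|_{L^{10/3}}^{10/3}\le C\|u\|^{4/3}\|\nabla u\|^2$ bounds $u_j$ and $v_j$. The function $J_j\Lambda(c_j)$ inherits the bounds (b), so its gradient is bounded in $L^4(Q_T)$ by \eqref{GN}.

For (d), the fluxes $n_jb_j-\nabla n_j$ and $c_jv_j-\nabla c_j$ are bounded in $L^{10/9}(Q_T)$, because $\frac35+\frac3{10}=\frac9{10}$. Finally, $\|a_jf(c_j)\|_{L^1}\le Cm$ and $W^{1,10}\subset L^\infty$.
\end{proof}

\begin{lemma}\label{lem-det}
Let $\omega_j\in\Omega_0$, and suppose that $X_j(\omega_j)\to(n,c,u,B)$ in $\mathcal X$ along some sequence $j\to\infty$. Evaluate the $j$-th solution at $\omega_j$. Then, for every $T>0$:
\begin{enumerate}[(a),leftmargin=0.9cm]
\item $n_j\to n$ in $L^{3/2}(Q_T)$ and $a_jf(c_j)\to nf(c)$ in $L^1(Q_T)$;
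\item $c_j\to c$, $\Psi(c_j)\to\Psi(c)$ and $\Lambda(c_j)\to\Lambda(c)$ in $L^2(0,T;W^{1,2})$;
\item $u_j\to u$, $v_j\to u$ and $b_j\to u+\chi(c)\nabla c$ in $L^3(Q_T)$;
\item $(\nabla n_j,\Delta c_j,\nabla u_j)\rightharpoonup(\nabla n,\Delta c,\nabla u)$ weakly in $L^{5/4}(Q_T)$;
\item $\En_j\to\En[n,c,u]$ in $L^1(0,T)$, and $\int_0^T\phi\,\Di[n,c,u]\dd t\le\liminf_j\int_0^T\phi\,\Di_j\dd t$ for every continuous $\phi\ge0$.
\end{enumerate}
The limits belong to the spaces in Lemma \ref{lem-reg}(a)--(c), and
\begin{equation}\label{limB}
\|u\|^2_{L^\infty(0,k;H)}+\int_0^k\Di[n,c,u]\dd t\le B(k)\qquad(k\in\mathbb N).
\end{equation}
\end{lemma}

\begin{proof}
Each sequence $B_j(k)(\omega_j)$ converges, so the bounds of Lemma \ref{lem-reg} hold uniformly in $j$ and pass to the limit. They give (d). By interpolation they also give the convergence of $n_j$ in (a) and of $u_j$ in (c). The three functions in (b) converge boundedly in measure, hence in $L^2(Q_T)$. The second inequality in \eqref{GN} then gives (b).

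The operators $J_j$ and the time shifts by $\tau_j$ (with extension by zero) are contractions that tend strongly to the identity. Since also $\|a_j\|_{L^1(Q_{\tau_j})}=m\tau_j$, it follows that $a_j\to n$ in $L^1(Q_T)$, and that $v_j\to u$ and $\nabla J_j\Lambda(c_j)\to\chi(c)\nabla c$ in $L^2(Q_T)$. As $f(c_j)\to f(c)$ boundedly in measure, (a) follows. Interpolation with Lemma \ref{lem-reg}(c) gives (c).

The convergence of $\En_j$ follows from (a)--(c) and $|s\ln s|\le C(1+s^{3/2})$. For $p=2,4$, the function $(r,z)\mapsto|z|^p/r^{p-1}$ is convex and lower semicontinuous on $\{r\ge0\}$. Its integral with weight $\phi$ is convex and, by Fatou's lemma, lower semicontinuous on $L^1(Q_T)$. It is therefore weakly lower semicontinuous. With (b) and (d) this proves (e). Taking $\phi=1$ and using the lower semicontinuity of the norm of $L^\infty(0,k;H)$ gives \eqref{limB}.
\end{proof}

\subsection{Construction of the stochastic basis}

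\subsubsection{Tightness}
We use the following form of the Aubin-Lions lemma \cite[Theorem 2.1]{FG}. Let $\mathcal B_0\subset\mathcal B\subset\mathcal B_1$ be reflexive Banach spaces, the first embedding being compact. If $1<p<\infty$ and $0<\alpha\le1$, then $L^p(0,T;\mathcal B_0)\cap W^{\alpha,p}(0,T;\mathcal B_1)$ embeds compactly in $L^p(0,T;\mathcal B)$.

\begin{lemma}\label{lem-tight}
The laws of $X_j$ are tight on $\mathcal X$.
\end{lemma}

\begin{proof}
It suffices to treat each component on each interval $(0,T)$. By Lemma \ref{lem-mom}, $\sup_j\PP(B_j(T)>R)\to0$ as $R\to\infty$. This settles the last component. On $\{B_j(T)\le R\}$, the functions $n_j$ and $c_j$ lie in a fixed compact subset of $L^1(Q_T)$. This follows from Lemma \ref{lem-reg} and the Aubin-Lions lemma with $p=\frac{10}9$, $\alpha=1$ and $W^{1,5/4}\subset L^{5/4}\subset(W^{1,10})^*$.

For the velocity take $\mathcal B_1=\mathscr D(\mathrm A^2)^*$. Since $\mathscr D(\mathrm A^2)\subset C^1(\overline\OO)^3$ and $P_j$ commutes with $\mathrm A$,
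\[
|\langle F(t,n_j,u_j,v_j),P_j\psi\rangle|\le C(1+y_j(t))\|\mathrm A^2\psi\|.
\]
Hence \eqref{appu}, the It\^o isometry and Lemma \ref{lem-mom} give $\E\|u_j(t)-u_j(s)\|_{\mathcal B_1}^2\le C_T|t-s|$ for $s,t\in[0,T]$. Consequently
\[
\E\int_0^T\!\!\int_0^T\frac{\|u_j(t)-u_j(s)\|_{\mathcal B_1}^2}{|t-s|^{3/2}}\dd s\dd t\le C_T.
\]
Thus $u_j$ is bounded in probability in $L^\infty(0,T;H)\cap L^2(0,T;V)\cap W^{1/4,2}(0,T;\mathcal B_1)$. Bounded subsets of this space are relatively compact in $L^2(0,T;H)$, and by interpolation in $L^4(0,T;H)$.
\end{proof}

\subsubsection{Extension of the probability space}
Let $\widehat\Omega=\Omega\times\mathcal X$, where $\Omega=[0,1]$. By Prokhorov's theorem, the laws of $\omega\mapsto(\omega,X_j(\omega))$ converge weakly along a subsequence to a probability measure $\widehat\PP$ on $\widehat\Omega$. From now on $j$ runs through this subsequence, and $\Rightarrow$ denotes convergence in law.

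Let $\widehat{\mathcal F}$ be the completed Borel $\sigma$-field, and let $X=(n,c,u,B)$ be the second coordinate. The first marginal of $\widehat\PP$ is $\PP$. So random variables on $\Omega$, in particular $W$ and $\pi$, are also random variables on $\widehat\Omega$, with the same joint law. Let $r_tX$ be the restriction of $(n,c,u)$ to $(0,t)$. We take for $\widehat{\mathfrak F}$ the usual augmentation of $(\mathcal F_t\vee\sigma(r_tX))_{t\ge0}$.

We represent $u(t)$ by $\lim_{k\to\infty}k\int_{(t-1/k)^+}^tu\dd s$ where this limit exists in $H$, and by $0$ elsewhere. This representative is $\widehat{\mathfrak F}$-predictable.

\begin{lemma}\label{lem-ext}
\begin{enumerate}[(a),leftmargin=0.9cm]
\item $(Y,X_j)\Rightarrow(Y,X)$ for every random vector $Y:\Omega\to\R^l$.
\item $W$ is a cylindrical Wiener process and $\pi$ is a Poisson random measure relative to $\widehat{\mathfrak F}$.
\item $\widehat\E B(k)^p\le C_{p,k}(1+|E_0|^p)$ for all $k\in\mathbb N$ and $1\le p<\infty$.
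\end{enumerate}
\end{lemma}

\begin{proof}
(a) For continuous $Y$ this follows from the definition of $\widehat\PP$. By Lusin's theorem, a general $Y$ agrees with a continuous function outside a subset of $\Omega$ of arbitrarily small probability. That probability is the same for every $j$ and in the limit, so (a) holds.

(b) Let $\mathcal G_t$ be generated by the increments of $W$ after time $t$ and by the restriction of $\pi$ to $(t,\infty)\times Z$. Let $Y$ and $Y'$ be bounded and measurable for $\mathcal F_t$ and $\mathcal G_t$ respectively, and let $\gamma$ be bounded and continuous. Since $r_tX_j$ is $\mathcal F_t$-measurable,
\[
\E[Y'Y\gamma(r_tX_j)]=\E[Y']\,\E[Y\gamma(r_tX_j)].
\]
By (a) this identity passes to the limit. So $\mathcal G_t$ is independent of $\mathcal F_t\vee\sigma(r_tX)$. Independence persists under the usual augmentation, because $\mathcal G_t$ is generated by $\bigcup_{s>t}\mathcal G_s$ up to null sets.

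(c) This follows from Lemma \ref{lem-mom} and the portmanteau theorem.
\end{proof}

\subsubsection{Stochastic integrals and sample paths}
We need two standard facts on random elements of separable metric spaces \cite[Theorems 4.27 and 4.28]{Kal}.
\begin{itemize}[leftmargin=1.2cm]
\item[(W1)] Let $\zeta_j\Rightarrow\zeta$. If the Borel maps $\gamma_j,\gamma$ satisfy $\gamma_j(x_j)\to\gamma(x)$ whenever $x_j\to x$, then $\gamma_j(\zeta_j)\Rightarrow\gamma(\zeta)$.
\item[(W2)] Let $\zeta_j^k\Rightarrow\zeta^k$ for each $k$, and $\zeta^k\Rightarrow\zeta$. If $\lim_k\limsup_j\PP(\operatorname{dist}(\zeta_j^k,\zeta_j)>\varepsilon)=0$ for all $\varepsilon>0$, then $\zeta_j\Rightarrow\zeta$.
\end{itemize}

\begin{lemma}\label{lem-sample}
Let $\eta:[0,T]\times H\times H\to\UU$ be Borel and continuous in $(u,v)$, with $\|\eta(t,u,v)\|_\UU\le C(1+\|u\|^2+\|v\|^2)$. Put
\[
\xi_j(t)=\eta(t,u_j(t-),v_j(t)),\qquad\xi(t)=\eta(t,u(t),u(t)).
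\]
Let $\Omega_1\subset\Omega$ have probability one. Then for $\widehat\PP$-almost every $\widehat\omega$ there are points $\omega_j\in\Omega_1$ such that
\[
X_j(\omega_j)\to X(\widehat\omega)\ \text{ in }\mathcal X,\qquad I_T(\xi_j)(\omega_j)\to I_T(\xi)(\widehat\omega).
\]
\end{lemma}

\begin{proof}
\textsc{Step 1 (Convergence in law).} By dominated convergence, $\eta$ induces a continuous map from $L^4(0,T;H)^2$ to $\mathbb L=L^2(0,T;\UU)$. The function $v_j$ is the shift of $u_j$ by $\tau_j$, and these shifts are contractions of $L^4(0,T;H)$ that tend strongly to the identity. So Lemma \ref{lem-ext}(a) and (W1) give
\begin{equation}\label{joint}
(Y,X_j,\xi_j)\Rightarrow(Y,X,\xi)\quad\text{in }\R^l\times\mathcal X\times\mathbb L
\end{equation}
for every random vector $Y$ on $\Omega$.

Let $(\epsilon_i)$ be an orthonormal basis of $\UU$, continued by zeros if it is finite. For $k\in\mathbb N$, $t_\ell=\ell T/k$ and $\vartheta\in\mathbb L$ define
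\[
\Pi_k\vartheta=\sum_{i=1}^k\sum_{\ell=1}^{k-1}\lambda_{i\ell}(\vartheta)\,\mathbf 1_{(t_\ell,t_{\ell+1}]}\,\epsilon_i,\qquad\lambda_{i\ell}(\vartheta)=\frac kT\int_{t_{\ell-1}}^{t_\ell}(\vartheta,\epsilon_i)_\UU\dd s.
\]
The operators $\Pi_k$ are contractions of $\mathbb L$. They converge to the identity on continuous functions, hence strongly on $\mathbb L$. If $\vartheta$ is predictable, so is $\Pi_k\vartheta$, and on either probability space
\[
I_T(\Pi_k\vartheta)=\sum_{i,\ell}\lambda_{i\ell}(\vartheta)\,Y_{i\ell},\qquad Y_{i\ell}=I_T\big(\mathbf 1_{(t_\ell,t_{\ell+1}]}\,\epsilon_i\big).
\]
The $Y_{i\ell}$ have deterministic integrands, so they are the same functions of $\omega$ on both spaces. By \eqref{joint},
\[
(X_j,I_T(\Pi_k\xi_j))\Rightarrow(X,I_T(\Pi_k\xi))\quad\text{for each }k.
\]
For $0<\delta\le\varepsilon$, the inequality \eqref{leng}, \eqref{joint} and the portmanteau theorem give
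\[
\limsup_j\PP\big(|I_T(\xi_j-\Pi_k\xi_j)|>\varepsilon\big)\le\delta+\widehat\PP\big(\|\xi-\Pi_k\xi\|_{\mathbb L}^2\ge\delta^3\big).
\]
The right side also bounds $\widehat\PP(|I_T(\xi-\Pi_k\xi)|>\varepsilon)$. It tends to zero when $k\to\infty$ and then $\delta\to0$. By (W2),
\[
\zeta_j:=(X_j,I_T(\xi_j))\Rightarrow\zeta:=(X,I_T(\xi)).
\]

\textsc{Step 2 (Choice of sample points).} Almost surely $\zeta$ lies in the support of its law. Let $x$ be a point of this support, and let $D$ be an open ball around $x$. Then $\liminf_j\PP(\zeta_j\in D)\ge\widehat\PP(\zeta\in D)>0$, so $D$ meets $\zeta_j(\Omega_1)$ for all large $j$. Thus $\operatorname{dist}(x,\zeta_j(\Omega_1))\to0$, which is the assertion.
\end{proof}

The points $\omega_j$ need not depend measurably on $\widehat\omega$. They serve only to verify relations between $X(\widehat\omega)$ and $I_T(\xi)(\widehat\omega)$.

\subsection{Recovering the original system}

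\begin{proof}[Proof of Theorem \ref{thm}]
We use the stochastic basis and the processes $(n,c,u)$ constructed above.

\textsc{Step 1 (The $n$- and $c$-equations).} Apply Lemma \ref{lem-sample} with $\eta=0$ and $\Omega_1=\Omega_0$. It shows that almost every $X(\widehat\omega)$ is a limit of the kind considered in Lemma \ref{lem-det}. In particular $n\ge0$ has mass $m$ for a.e.\ $t$, we have $0\le c\le\bar c$, and the products listed in Definition \ref{def} are integrable. By \eqref{limB} and the Cauchy-Schwarz inequality,
\[
\|\nabla n\|_{L^1(Q_k)}^2+\|\nabla c\|_{L^4(Q_k)}^4+\|u\|_{L^2(0,k;V)}^2\le C_kB(k).
\]
So Lemma \ref{lem-ext}(c) gives the moment conditions in Definition \ref{def}.

Along the points $\omega_j$, Lemma \ref{lem-det} gives
\[
n_jb_j\to nu+n\chi(c)\nabla c,\qquad c_jv_j\to cu,\qquad a_jf(c_j)\to nf(c)\qquad\text{in }L^1(Q_T).
\]
The initial values converge in $L^1(\OO)$, and the linear terms converge weakly. Passing to the limit in \eqref{appc} and \eqref{appn} proves \eqref{wn} and \eqref{wc} for all $\varphi\in C_c^\infty([0,\infty)\times\overline\OO)$.

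The flux in \eqref{wn} lies in $L^{10/9}(Q_T)$, the flux in \eqref{wc} lies in $L^2(Q_T)$, and $nf(c)\in L^{5/3}(Q_T)$. Hence, for a.e.\ $t$, the differences $n(t)-n_0$ and $c(t)-c_0$ equal Bochner integrals over $(0,t)$, in $(W^{1,10})^*$ and $(W^{1,2})^*$ respectively. These integrals are continuous in $t$ and are measurable functions of $r_tX$. They provide continuous adapted, hence progressively measurable, representatives of $n$ and $c$. Since $W^{\frac{13}{11},11}\subset W^{1,10}$ and $W^{2,\frac52}\subset W^{1,2}$, these have the required path regularity.

\textsc{Step 2 (The $u$-equation).} Fix $i$, $T$ and $\phi\in C^1([0,T])$ with $\phi(T)=0$. Take
\[
\eta(t,u,v)=\phi(t)\big(g(t,v)^*e_i,\ (\Gamma(v,\cdot),e_i)\big).
\]
Integration by parts in \eqref{appu} shows that, on an event $\Omega_1\subset\Omega_0$ of probability one and for all $j\ge i$,
\[
-\int_0^T\phi'\,(u_j,e_i)\dd t=\phi(0)(u_0,e_i)+\int_0^T\phi\,\langle F(t,n_j,u_j,v_j),e_i\rangle\dd t+I_T(\xi_j).
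\]
Evaluate this at the points $\omega_j$ of Lemma \ref{lem-sample}. By Lemma \ref{lem-det} and the continuity and linear growth of $\widetilde h$, every term converges. Thus, almost surely,
\begin{equation}\label{limu}
-\int_0^T\phi'\,(u,e_i)\dd t=\phi(0)(u_0,e_i)+\int_0^T\phi\,\langle F(t,n,u,u),e_i\rangle\dd t+I_T(\xi).
\end{equation}
We have $\|F(t,n,u,u)\|_{V^*}\le C(1+\|\nabla u\|^2+\|n\|_{L^{6/5}})$, which is locally integrable in time. So
\begin{equation}\label{utilde}
\widetilde u(t)=u_0+\int_0^tF(s,n,u,u)\dd s+\mathcal N_t(u)
\end{equation}
is an adapted c\`adl\`ag process in $V^*\subset(W^{1,5}_{0,\sigma})^*$. Integrating by parts in \eqref{utilde} and comparing with \eqref{limu} gives $\int_0^T\phi'\langle u-\widetilde u,e_i\rangle\dd t=0$ almost surely. Let $i$ and $T$ run through $\mathbb N$, and let $\phi'$ run through a countable dense subset of $C([0,T])$. We conclude that, almost surely, $u=\widetilde u$ for a.e.\ $t$.

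Closed balls of $H$ are closed in $V^*$. By \eqref{limB}, all values and left limits of $\widetilde u$ therefore lie in $H$. The predictable process $\widetilde u(t-)$ equals $u(t)$ for a.e.\ $(t,\widehat\omega)$, so it gives the same stochastic integrals. We take $\widetilde u$ as the representative of $u$. To obtain \eqref{wu}, pair \eqref{utilde} with $\psi_t$, integrate in time using the stochastic Fubini theorem, and undo the compensation of the large jumps. Thus $(n,c,u)$ is a global martingale weak solution.

\textsc{Step 3 (The entropy-energy inequality).} Define $\mathcal M_E=I\big(\eta_E(\cdot,u(\cdot-),u(\cdot-))\big)$. For $p\ge2$ and $k=\lceil T\rceil$, the estimates \eqref{kunita}, \eqref{etaE} and \eqref{limB} give
\[
\widehat\E\sup_{t\le T}|\mathcal M_E(t)|^p\le C_{p,T}\big(1+\widehat\E B(k)^p\big).
\]
By Lemma \ref{lem-ext}(c), $\mathcal M_E$ is a martingale and \eqref{ME} holds for $p\ge2$. Jensen's inequality gives \eqref{ME} for $1\le p<2$.

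Fix $\phi$ as in the theorem and take $\eta=\phi\,\eta_E$. The delay term in \eqref{EIj} vanishes at $t=0$, and
\[
c^\dag\int_0^T\!\!\int_{t-\tau_j}^t\|\nabla u_j\|^2\dd s\dd t\le2\tau_jB_j(T)\le\frac2jB_j(T).
\]
So integrating \eqref{EIj} against $\phi$ gives, on an event $\Omega_1\subset\Omega_0$ of probability one and for all $j$,
\begin{align*}
-\int_0^T\phi'\,\En_j\dd t+\int_0^T\phi\,\Di_j\dd t&\le\phi(0)\En[n_0,c_0,u_0]+C\int_0^T\phi\,(1+\|u_j\|^2+\|v_j\|^2)\dd t\\
&\quad+I_T(\xi_j)+\frac{C_{\phi,T}}{j}\big(1+B_j(T)\big).
\end{align*}
Evaluate this at the points $\omega_j$ of Lemma \ref{lem-sample}. The last term tends to zero, and $I_T(\xi_j)(\omega_j)$ tends to $I_T(\xi)=\int_0^T\phi\dd\mathcal M_E$. Lemma \ref{lem-det}(c) and (e) handle the other terms. This proves \eqref{EI} almost surely for the chosen $\phi$.

Finally, $\int_0^T\phi\dd\mathcal M_E=-\int_0^T\phi'\mathcal M_E\dd t$, so both sides of \eqref{EI} are continuous in $\phi\in C^1([0,T])$. A countable dense family of test functions therefore gives one exceptional set for all $\phi$.
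\end{proof}

\end{document}
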